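\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\hn}{\mathcal H^{d-1}}
\newcommand{\B}{\mathcal B}
\newcommand{\Lat}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\Eel}{E^{\rm el}}
\newcommand{\dd}{\mathsf d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tsub}{\mathrel{\tilde\subset}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}

\title[From lattices to quasi-static crack growth]{From frame-indifferent lattices to quasi-static crack growth\\ in linearized elasticity}
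\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Francfort--Marigo model of quasi-static brittle fracture in linearized elasticity from a geometrically nonlinear mass-spring system, in every dimension $d\ge2$. The atoms sit on a Bravais lattice, their interactions have finite range and are frame indifferent, and bonds break irreversibly. As the lattice spacing and the time step tend to zero, the solutions of the incremental problems converge, along a subsequence and at all times, to an evolution satisfying irreversibility, global stability, and an energy balance. Nothing is assumed on the cracks or on the size of rotations, and no second-gradient regularization is used. The main ingredient is a separation theorem for cracked deformations whose gradient is close to $SO(d)$.
\end{abstract}
\maketitle

\section{Introduction}

{\sc Griffith}'s explanation of brittle fracture \cite{Gr} has a microscopic origin: the toughness of a solid is the work needed to break the bonds which cross a unit of area. {\sc Francfort} and {\sc Marigo} \cite{FM} turned the resulting competition between bulk and surface energy into an evolution problem in which the crack path is an unknown. Its solutions have increasing cracks, are globally stable at every time, and balance the energy with the work of the loading. We prove that such evolutions arise, in three-dimensional linearized elasticity, as limits of a lattice of atoms with breakable bonds. We first review the related literature.

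\textbf{Existence and approximation of crack evolutions:} Existence without restrictions on the crack was proved in \cite{FL} for antiplane shear and in \cite{DFT} for energies which control the full gradient. In linearized elasticity only the symmetric gradient $e(u)$ is controlled, and the natural space is $GSBD$ \cite{DM}. The existence theorem \cite{FSo} for this case is two-dimensional, since it relies on the planar piecewise Korn inequality \cite{F18}. The convergence of approximate evolutions was shown for phase-field \cite{Gi} and eigenfracture \cite{DF} models in the antiplane setting. Our starting point is the result of {\sc Crismale, Friedrich, and Seutter} \cite{CFS}, who obtained the evolution of \cite{FSo} from the adaptive finite elements of \cite{CD,BB}. There the dimension is two, the discrete energy is already geometrically linear, and the mesh is one of the unknowns.

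\textbf{Atomistic and nonlinear models:} In a lattice of spacing $\eps$, elastic and fracture energies are comparable for displacements of order $\sqrt\eps$, see \cite{BLO}. The continuum limit is therefore also a linearization. For planar lattices the static limit was studied in \cite{FSch}, and the closest result on evolutions is \cite{FSe}, again for a planar lattice. At the continuum level, Griffith energies were linearized in the plane in \cite{F17}, and in any dimension in \cite{F20} with the help of a second-gradient term. The linearization of evolutions in \cite{FSS} is planar and also uses a second gradient. The common obstacle is rigidity: cracks of bounded area can produce thin ligaments and many small pieces, which bend and rotate at almost no cost.

\textbf{The present paper:} We consider a Bravais lattice in $\R^d$, $d\ge 2$, with finitely many types of bonds. An unbroken bond stores an energy which depends on its actual length. A broken bond has dissipated a fixed energy and never carries load again. A further term penalizes the inversion of intact cells. At each time step the total energy is minimized among all deformations and all larger sets of broken bonds. Our main result, Theorem~\ref{main}, states that these discrete evolutions converge to a quasi-static crack evolution for
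\begin{equation}\label{griffith}
\mathcal E(u,K)=\int \C e(u):e(u)\,dx+\int_K\varphi(\nu_K)\,d\hn ,
\end{equation}
where $\C$ and $\varphi$ are explicit lattice sums. At every time the bond strains converge strongly, and the broken bonds concentrate exactly on the limiting crack. The time step is not coupled to $\eps$, and no existence result for the limit problem is used. As in \cite{CFS}, the result concerns global minimizers, holds along subsequences, and the limit contains no non-interpenetration condition. We also assume that the bonds are stress free in the reference lattice.

\textbf{Proof strategy:} There are three issues.

(1) To pass to the limit in the minimality condition, the jump of a competitor has to be moved onto bonds which are already broken. Near a limiting crack we therefore need a set of atoms whose boundary consists almost entirely of broken bonds. In \cite{FL} such a set is a superlevel set of the scalar displacement. We use instead a superlevel set of a regularization of $\log|y-\id|$, where $y$ is the deformation. The variation of this function away from the cracks turns out to be much smaller than its range, see Theorem~\ref{sep}.

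(2) The logarithm is suitable because the fixed points of a nontrivial rigid motion have codimension at least two. In the linear theory we exploit this by following straight rays until they hit the crack. In the nonlinear theory rays may buckle. We control the resulting loss of length by the null Lagrangian $\cof\nabla y$, which is also used in \cite{FJM}. This gives a nonlinear version of the Korn--Poincar\'e inequality of \cite{CCF}. After coarse-graining at three scales we can linearize by cutting along level sets of the rotation, an idea from \cite{F20}.

(3) Competitors are written, up to small errors, as smooth functions multiplied by characteristic functions. Moving a jump then amounts to replacing one set by another. The limiting crack is defined by a maximality property modelled on the $\sigma^p$- and $\sigma$-convergences of \cite{DFT,GP}.

\textbf{Organization of the paper:} Section~\ref{sec:lattice} introduces the lattice energy and states the separation theorem, which is proved in Section~\ref{sec:sep}. Section~\ref{sec:evo} contains the evolution problem and the main result. In Section~\ref{sec:prep} we study the convergence of broken bonds and of displacements. The main result is proved in Section~\ref{sec:main}, up to a stability theorem which is postponed to Section~\ref{sec:stab}.

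\textbf{Notation:} We write $|\cdot|$ for the Lebesgue measure and $\tsub$ for inclusion up to $\hn$-null sets. Rectifiable means countably $\hn$-rectifiable. We set $\hat\xi=\xi/|\xi|$, and $tQ$ is the concentric dilate of a cube or ball $Q$. A \emph{rigid motion} is an affine map with gradient in $SO(d)$, and an \emph{infinitesimal rigid motion} is one with skew gradient. Constants $C$ may change from line to line. For $BV$ functions and sets of finite perimeter we refer to \cite{AFP}.

\section{Lattice energies and the separation of cracks}\label{sec:lattice}

Let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains such that $D=\Omega'\setminus\overline\Omega$ is a nonempty Lipschitz open set. The boundary conditions will be imposed outside of $\Omega$.

\subsection{The lattice energy}
Let $\Lat$ be a Bravais lattice whose fundamental cell $\Pi$ has volume one, and let $\mathcal T$ be an $\Lat$-periodic triangulation of $\R^d$ with vertex set $\Lat$. We fix a finite set $\V\subset\Lat\setminus\{0\}$ with $\V\cap(-\V)=\emptyset$ such that each edge of $\mathcal T$ is a translate of $[0,\xi]$ for some $\xi\in\V$. Examples are the triangular lattice with nearest neighbors, and the bcc and fcc lattices with first and second neighbors. Any finite number of longer bonds may be added.

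The \emph{atoms} are the points of $\Lat_\eps=\eps\Lat\cap\Omega'$, and a \emph{bond} is a pair $b=(x,x+\eps\xi)$ of atoms with $\xi\in\V$. For $y\colon\Lat_\eps\to\R^d$ we set
\[
p_b=\frac{y(x+\eps\xi)-y(x)}{\eps|\xi|},\qquad s_b=|p_b|-1 .
\]
For each $\xi\in\V$ we are given $\kappa_\xi,k_\xi>0$ and a potential $W_\xi\colon[-1,\infty)\to[0,\infty)$ with Lipschitz derivative such that, for some $c>0$,
\begin{equation}\label{W}
W_\xi(0)=0,\qquad W_\xi(s)\ge cs^2,\qquad W_\xi'(s)=2k_\xi s+o(s)\ \text{ as }s\to0 .
\end{equation}
Pair potentials do not prevent the lattice from folding. As in \cite{FSch} we therefore add an orientation term: $W_{\rm or}\colon\R^{d\times d}\to[0,\infty)$ is Lipschitz, frame indifferent, zero in a neighborhood of $SO(d)$, and positive on $O(d)\setminus SO(d)$.

Let $\B$ be a set of bonds, called \emph{broken}. A simplex $T$ of $\eps\mathcal T$ is \emph{intact} if its vertices are atoms and none of its edges is in $\B$. Denoting by $\nabla y_T$ the gradient of the affine interpolation on $T$, we define $E_\eps(y,\B)=\Eel_\eps(y,\B)+\mu_\eps(\B)$, where
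\begin{equation}\label{energy}
\Eel_\eps(y,\B)=\eps^{d-1}\sum_{b\notin\B}W_\xi(s_b)+\eps^{d-1}\sum_{T\text{ intact}}W_{\rm or}(\nabla y_T),\qquad \mu_\eps(\B)=\eps^{d-1}\sum_{b\in\B}\kappa_\xi .
\end{equation}

\subsection{Cracked maps and the separation theorem}
An intact simplex is \emph{regular} if $|s_b|\le1/2$ on its edges. Let $\hat y\colon\Omega'\to\R^d$ be the affine interpolation of $y$ on regular simplices and the identity elsewhere. Then $|\nabla\hat y|\le C_0$ for a constant $C_0$ depending only on $\mathcal T$, which we fix from now on.

A set is \emph{polyhedral} if it is a finite union of closed $(d-1)$-simplices. A \emph{cracked map} on an open set $U$, with polyhedral \emph{crack} $\Sigma$, is a bounded map $y\colon U\setminus\Sigma\to\R^d$ which is locally Lipschitz with $|\nabla y|\le C_0$. We write $\dd_y=\dist(\nabla y,SO(d))$.

\begin{lemma}\label{interp}
Suppose that $E_\eps(y,\B)$ is bounded. Then at most $C\eps^{1-d}$ non-regular simplices meet $\Omega'$. If $\Sigma$ is the union of their boundaries, $\hat y$ is a cracked map with
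\[
\hn(\Sigma)\le C,\qquad\int_{\Omega'}\dd_{\hat y}^2\,dx\le C\eps .
\]
If two regular simplices $T,T'$ share a face, then $|\nabla y_T-\nabla y_{T'}|\le C(\dd_{\hat y}|_T+\dd_{\hat y}|_{T'})$.
\end{lemma}

\begin{proof}
A non-regular simplex has a vertex outside of $\Omega'$ or an edge with energy at least $c\eps^{d-1}$. This gives the first two bounds. On a regular simplex,
\begin{equation}\label{coerc}
\dist^2(\nabla y_T,SO(d))\le C\sum_{b\text{ edge of }T}s_b^2+CW_{\rm or}(\nabla y_T).
\end{equation}
Near $SO(d)$ this holds because the edge lengths determine $\nabla y_T^T\nabla y_T$ linearly, and elsewhere it holds by compactness. The third bound follows. For the last claim, note that $|R-R'|$ is controlled by the restriction of $R-R'$ to any hyperplane if $R,R'\in SO(d)$.
\end{proof}

The following theorem is the core of the paper. For $\lambda,L>0$ and $v\in\R^d$ let
\[
F_\lambda(v)=\min\{\log^+(|v|/\lambda),L\},\qquad\text{so that}\qquad|\nabla F_\lambda(v)|\le\frac2{\lambda+|v|}.
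\]

\begin{theorem}[Separation]\label{sep}
Let $U=(-1,1)^d$, $M\ge1$, and $\tau\in(0,1)$. There exist $L,C\ge1$ with the following property. Let $0<\lambda\le1/8$ and let $y$ be a cracked map on $U$ with
\begin{equation}\label{bounds}
\hn(\Sigma\cap U)\le M,\qquad\int_U\dd_y^2\,dx\le M\lambda^2 .
\end{equation}
Then there are functions $\vartheta\colon U\to[0,1]$ and $\zeta\colon U\to[0,L]$, with Lipschitz constants at most $C/\lambda$, such that $f=\vartheta F_\lambda(y-\id)+\zeta$ satisfies
\[
\int_{U\setminus\Sigma}|\nabla f|\,dx+\int_U|f-F_\lambda(y-\id)|\,dx\le\tau L .
\]
\end{theorem}

By the coarea formula, some superlevel set of $f$ separates $\{|y-\id|\le\lambda\}$ from $\{|y-\id|\ge e^L\lambda\}$ up to a small volume, and its boundary lies in $\Sigma$ up to a small area. The crack $\Sigma$ need not be small.

\subsection{Known results}
We use the following theorems for a bounded Lipschitz domain $U$. Recall that $GSBD^p(U)$ consists of the $u\in GSBD(U)$ with $e(u)\in L^p$ and $\hn(J_u)<\infty$. Such functions have one-sided traces $\hn$-a.e.\ on rectifiable sets \cite[Theorem 5.2]{DM} and are approximately differentiable a.e.\ \cite{CCS}.

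\begin{itemize}
\item[(K)] \cite[Theorem 1.2]{CCS} For $1<p<\infty$ and $u\in GSBD^p(U)$ there are a set $\omega\subset U$ with $\hn(\partial^*\omega)\le C\hn(J_u)$, hence $|\omega|\le C\hn(J_u)^{d/(d-1)}$, and $v\in W^{1,p}(U;\R^d)$ with $v=u$ outside of $\omega$ and $\|e(v)\|_{L^p}\le C\|e(u)\|_{L^p}$. The constant is scale invariant.
\item[(C)] \cite[Theorem 1.1]{CC21} Let $\|e(u_n)\|_{L^2}+\hn(J_{u_n})$ be bounded. Along a subsequence, $A=\{|u_n|\to\infty\}$ has finite perimeter, and $u_n\to u$ a.e.\ in $U\setminus A$ for some $u\in GSBD^2(U)$ with $u=0$ on $A$. Moreover $\hn(J_u\cup(\partial^*A\cap U))\le\liminf_n\hn(J_{u_n})$.
\item[(D)] \cite[Theorem 1.1]{CC19} For $u\in GSBD^2(U)$ there are $u_k\in SBV^2\cap L^\infty(U;\R^d)$ with $u_k\to u$ in measure, $e(u_k)\to e(u)$ in $L^2$, and $\hn(J_{u_k}\triangle J_u)\to0$.
\item[(R)] \cite[Theorem 3.1]{FJM} For $v\in H^1(U;\R^d)$ there is $R\in SO(d)$ with $\|\nabla v-R\|_{L^2}\le C\|\dist(\nabla v,SO(d))\|_{L^2}$.
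\end{itemize}

\section{Separation: Proof of Theorem \ref{sep}}\label{sec:sep}

The idea is to replace $y$ by smooth approximations at the scales $\lambda$, $\lambda^{2/3}$, and $\lambda^{1/3}$. Each approximation is used only near the cells in which the next coarser one fails. There the rotation varies slowly enough to apply a linear estimate. Near the cells in which the finest approximation fails, the bound $|\nabla y|\le C_0$ is sufficient.

\subsection{Preparations}
We begin with the linear estimate, which is proved in Section~\ref{sec:korn}.

\begin{proposition}[Weighted Korn inequality]\label{korn}
Let $Q_0$ be a unit cube, let $\Sigma$ be polyhedral, and let $v\in C^1(Q_0\setminus\Sigma;\R^d)$ be bounded with bounded gradient. Then, with $C=C(d)$,
\[
\int_{Q_0\setminus\Sigma}\frac{|\nabla v|}{1+|v|}\,dx\le C\Big(1+\hn(\Sigma\cap Q_0)+\int_{Q_0\setminus\Sigma}|e(v)|^2\,dx\Big).
\]
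\end{proposition}

The next three lemmas are proved in Section~\ref{sec:rig}. In them $y$ is a cracked map on $3Q$ for a cube $Q$, and $w=y-\id$.

\begin{lemma}\label{slack}
For $Q=(-1,1)^d$ and $\alpha>0$,
\[
\int_Q\frac{|\nabla w|^2}{\alpha+|w|}\,dx\le C\Big(\hn(\Sigma\cap3Q)+\frac1\alpha\int_{3Q}\dd_y^2\,dx+\int_{3Q}|\nabla w|\,dx\Big).
\]
\end{lemma}

\begin{lemma}[Rigidity for small cracks]\label{rig}
For each $\tau>0$ there are $t_\tau,C_\tau>0$ with the following property. Let $Q$ have side $2\ell$, and let $\hn(\Sigma\cap3Q)\le t_\tau\ell^{d-1}$ and $\fint_{3Q}\dd_y^2\le t_\tau$. For every $\alpha>C_\tau\ell(\fint_{3Q}\dd_y^2)^{1/2}$ there is a rigid motion $a$ with $|\{x\in Q:|y-a|>\alpha\}|\le\tau|Q|$.
\end{lemma}

\begin{lemma}[Linearization]\label{lin}
Let $Q=(-1,1)^d$ and $\lambda_k\to0$. Suppose that $\hn(\Sigma_k\cap 3Q)\to0$, that $\int_{3Q}\dd_{y_k}^2\le C\lambda_k^2$, and that $w_k/\lambda_k$ converges in measure to a linear map $G$. Then $(\nabla y_k^T\nabla y_k-I)/(2\lambda_k)\rightharpoonup(G+G^T)/2$ in $L^2(Q)$.
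\end{lemma}

We use two elementary facts repeatedly. First, if an affine map is bounded by $\alpha$ on a fixed fraction of a cube of side $r$, then it is bounded by $C\alpha$ on the cube, and its gradient is bounded by $C\alpha/r$. Second, let $T_\alpha(w)=w/(\alpha+|w|)$ and $P=R-I$ with $R\in SO(d)$. The nonzero singular values of $P$ come in pairs, and $DT_\alpha(w)\ge(I-\hat w\otimes\hat w)/(\alpha+|w|)$. Hence
\begin{equation}\label{rank2}
P:DT_\alpha(w)P\ge\frac{|P|^2}{2(\alpha+|w|)},\qquad|DT_\alpha(w)|\le\frac C{\alpha+|w|}.
\end{equation}

We now coarse-grain. An \emph{$\ell$-cell} is a cube of the grid $\ell\mathbb Z^d$ which meets $U$.

\begin{lemma}[Coarse-graining]\label{coarse}
Let $U$ be a bounded Lipschitz domain, $M\ge1$, $\tau\in(0,1/10]$, and let $\eta>0$ be small in terms of $\tau$. Let $\lambda\le\ell\le1$ and let $y$ be a cracked map on $U$ satisfying \eqref{bounds}. Then the $\ell$-cells split into good and bad ones, and there is a smooth map $\bar y$ on the union of the good cells, such that the following hold with $C=C(U,M,\tau,\eta)$.
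\begin{itemize}
\item[(i)] There are at most $C\ell^{1-d}$ bad cells. Each good cell $Z$ lies in $U$ and has $\hn(\Sigma\cap Z)\le\eta\ell^{d-1}$.
\item[(ii)] For each good $Z$ there are $R_Z\in SO(d)$ and $\dd_Z\le C\lambda/\ell$ with $\sum_Z\ell^d\dd_Z^2\le C\lambda^2$ and $|\nabla\bar y-R_Z|\le\dd_Z$ on $Z$. For adjacent good cells, $|R_Z-R_{Z'}|\le\dd_Z+\dd_{Z'}$.
\item[(iii)] We have $|y-\bar y|\le\ell\dd_Z$ on $Z$ outside of a set of measure $\tau\ell^d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\in\ell\mathbb Z^d$ let $Q_p=p+(-\ell,\ell)^d$. Call $p$ good if
\[
3Q_p\subset U,\qquad\hn(\Sigma\cap3Q_p)\le\eta\ell^{d-1},\qquad\fint_{3Q_p}\dd_y^2\le\eta\lambda^2/\ell^2,
\]
and call a cell good if all its vertices are good. Then \eqref{bounds} gives (i). For good $p$ let $\dd_p^2=\lambda^2+\fint_{3Q_p}\dd_y^2$. By Lemma~\ref{rig} there is a rigid motion $a_p$ with $|y-a_p|\le C\ell\dd_p$ on $Q_p$ outside of a set of measure $4^{-d}\tau|Q_p|$. If $p,q$ are vertices of one cell, it follows that $|a_p-a_q|+\ell|\nabla a_p-\nabla a_q|\le C\ell(\dd_p+\dd_q)$ on that cell.

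Take a smooth partition of unity $\beta_p\in C_c^\infty(Q_p)$ with $|\nabla\beta_p|\le C/\ell$, and set $\bar y=\sum_p\beta_pa_p$. Let $R_Z=\nabla a_p$ for one vertex $p$ of $Z$, and let $\dd_Z$ be a large multiple of $\max_q\dd_q$ over the vertices of $Z$. Then (ii) and (iii) follow.
\end{proof}

\begin{lemma}\label{level}
In the situation of Lemma~\ref{coarse}, let $\bar w=\bar y-\id$. Let $V$ be a union of good cells with $|V|\le C\ell'$ and $\hn(\partial V)\le C$, where $\ell'\le1$ and $\lambda^2\ell'^3\le C\ell^4$. Set $\theta=\lambda\sqrt{\ell'}/\ell$. Then $V$ splits into two unions of cells $V',V''$ with
\[
\hn(\partial V')\le C,\qquad\int_{V'}|e(\bar w)|^2\le C\lambda^2,\qquad\int_{V''}\frac\theta{\lambda+|\bar w|}\le C,\qquad\int_V\frac{|\nabla\bar w|}{\lambda+|\bar w|}\le C .
\]
\end{lemma}

\begin{proof}
Let $P_Z=R_Z-I$. By the Cauchy--Schwarz inequality, $\sum_{Z\subset V}\ell^d\dd_Z\le C\lambda\sqrt{\ell'}$. Summing over adjacent cells in $V$ we get
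\begin{equation}\label{TVrot}
\sum_{Z\sim Z'}\ell^{d-1}|P_Z-P_{Z'}|\le C\theta .
\end{equation}
Hence there is $t\in(\theta,2\theta)$ such that the union $V'$ of the cells of $V$ with $|P_Z|\le t$ has bounded perimeter. The same then holds for the union $V''$ of the remaining cells.

Since $P_Z+P_Z^T=-P_Z^TP_Z$, we have $|e(\bar w)|\le\dd_Z+C\theta^2$ on $V'$. Moreover $\ell'\theta^4\le C\lambda^2$. This gives the second bound. Proposition~\ref{korn}, applied to $\chi_{V'}\bar w/\lambda$ on a cube containing $U$, gives the last bound with $V'$ in place of $V$.

On a cell $Z\subset V''$ consider the field $X=P_Z^TT_\lambda(\bar w)/|P_Z|$. It is bounded by one, and by \eqref{rank2}
\[
\operatorname{div}X=\frac{P_Z:DT_\lambda(\bar w)\nabla\bar w}{|P_Z|}\ge\frac{|P_Z|}{2(\lambda+|\bar w|)}-\frac{C\dd_Z}\lambda .
\]
Across a face between two cells of $V''$ it jumps by at most $C|P_Z-P_{Z'}|/\theta$. The divergence theorem and \eqref{TVrot} yield $\sum_{Z\subset V''}\int_Z|P_Z|/(\lambda+|\bar w|)\le C$. As $|P_Z|>\theta$ and $|\nabla\bar w|\le|P_Z|+\dd_Z$, the proof is complete.
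\end{proof}

\subsection{Proof of Theorem \ref{sep}}
We fix $\tau'\in(0,1/10]$ with $3\cdot2^d\tau'\le\tau/4$. The numbers $\eta$ and $L$ are chosen at the end. In this proof $c_d$ denotes dimensional constants, and $C$ may depend on $M,\tau',\eta$, but not on $L$ or $\lambda$.

\emph{Step 1: Construction.} For $j=1,\dots,4$ let $\ell_j$ be the power of two in $[\lambda^{(4-j)/3},2\lambda^{(4-j)/3})$. The corresponding grids are nested. For $j\le3$, Lemma~\ref{coarse} with $\tau'$ and $\ell_j$ gives a map $\bar y_j$ on the union $U_j$ of the good cells. Set $\bar f_j=F_\lambda(\bar y_j-\id)$.

Let $V_j$ be the union of the $\ell_j$-cells which touch a bad one, and let $V_4=U$. Then $|V_j|\le C\ell_j$ and $\hn(\partial V_j)\le C$. Choose $\beta_j\colon U\to[0,1]$ with $\beta_j=1$ on the bad cells, $\beta_j=0$ outside of $V_j$, and $|\nabla\beta_j|\le c_d/\ell_j$. We define
\[
f_0=F_\lambda(y-\id),\qquad f_j=\beta_jf_{j-1}+(1-\beta_j)\bar f_j,\qquad f=f_3 .
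\]
Then $f=\vartheta f_0+\zeta$ with $\vartheta=\beta_1\beta_2\beta_3$, and $\vartheta,\zeta$ have Lipschitz constants at most $CL/\lambda$. By Lemma~\ref{coarse}(iii), $|\bar f_j-f_0|\le C$ outside of a fraction $\tau'$ of each good $\ell_j$-cell. Since $f$ is a convex combination of $f_0$ and the $\bar f_j$,
\begin{equation}\label{L1}
\int_U|f-f_0|\,dx\le C+\tau L/4 .
\end{equation}

\emph{Step 2: The variation.} Let $I_j=\int_{V_{j+1}\setminus\Sigma}|\nabla f_j|$. Then $I_0\le C|V_1|/\lambda\le C$. For $j=1,2,3$ we have $\lambda^2\ell_{j+1}^3\le C\ell_j^4$, so Lemma~\ref{level} gives
\begin{equation}\label{barf}
\int_{V_{j+1}\cap U_j}|\nabla\bar f_j|\,dx\le C .
\end{equation}
It remains to estimate $|\nabla\beta_j||g|$ with $g=f_{j-1}-\bar f_j$. This term lives on the good $\ell_j$-cells $Z\subset V_j\cap V_{j+1}$, whose number is at most $C\ell_j^{1-d}$. On such a cell $|g|\le L$, and $|g|\le C$ outside of a fraction $3\tau'<1/2$. We argue as in the Poincar\'e inequality of \cite{DCL}. For $t>C$ let $\pi_t$ be the perimeter of $\{|g|>t\}$ in $Z\setminus\Sigma$. The relative isoperimetric inequality gives
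\[
|\{|g|>t\}\cap Z|\le c_d\ell_j\pi_t+c_d\hn(\Sigma\cap Z)^{d/(d-1)} .
\]
Integrating in $t$ and using Lemma~\ref{coarse}(i), we obtain
\[
\frac1{\ell_j}\int_Z|g|\le C\ell_j^{d-1}+c_d\int_{Z\setminus\Sigma}|\nabla g|+c_dL\eta^{1/(d-1)}\hn(\Sigma\cap Z).
\]
We sum over $Z$ and use \eqref{barf}. This yields $I_j\le c_dI_{j-1}+c_d\eta^{1/(d-1)}ML+C$, and hence $I_3\le c_d\eta^{1/(d-1)}ML+C$. We first choose $\eta$ so that the first term is at most $\tau L/4$. Then we choose $L$ so large that the constants $C$ here and in \eqref{L1} are at most $\tau L/4$. \qed

\subsection{Proof of the rigidity lemmas}\label{sec:rig}
For a cube $Q$ of side $r$ we call $(x,x')\in Q\times Q$ \emph{blocked} if the segment $[x,x']$ meets $\Sigma$. With $\xi=(x'-x)/|x'-x|$ and $h\ge0$, slicing gives
\begin{equation}\label{crofton}
\begin{gathered}
|\{\text{blocked pairs}\}|\le Cr^{d+1}\hn(\Sigma\cap Q),\\
\int_Q\int_Q\int_{[x,x']}h(z,\xi)\,d\mathcal H^1(z)\,dx\,dx'\le Cr^{d+1}\int_Q\int_{\Sp}h(z,\xi)\,d\xi\,dz .
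\end{gathered}
\end{equation}
The following device of base points goes back to \cite{Ko}, see also \cite{CCF}.

\begin{lemma}\label{pairs}
There are $\tau_0,C>0$ depending on $d$, and for each $\tau>0$ there is $\eta>0$, such that the following holds. Let $Q$ be a cube of side $r$, let $X\subset Q$ with $|Q\setminus X|\le\tau_0|Q|$, and let $v\colon Q\to\R^d$ be measurable. Suppose that $|(v(x)-v(x'))\cdot(x-x')|\le\alpha r$ on $X\times Q$ outside of a set of measure $\eta|Q|^2$. Then $|\{|v-a|>C\alpha\}|\le\tau|Q|$ for some infinitesimal rigid motion $a$.
\end{lemma}

\begin{proof}
Let $r=1$. Fix $d+1$ small balls in $Q$ such that any choice of one point from each ball is a uniformly nondegenerate simplex. Let $\tau_0<1/2$ be so small that $X$ fills half of each ball. By averaging we find such points $z_0,\dots,z_d\in X$ for which the hypothesis holds for all pairs $(z_i,z_j)$, and for all pairs $(z_i,x)$ with $x$ outside of a set of measure $C\eta$. The affine interpolation of the values $v(z_i)$ has symmetric gradient at most $C\alpha$. Hence $|v(z_i)-a(z_i)|\le C\alpha$ for some infinitesimal rigid motion $a$. For $x$ as above we get $|(v(x)-a(x))\cdot(x-z_i)|\le C\alpha$ for all $i$. Since the $z_i-z_0$ form a basis, $|v(x)-a(x)|\le C\alpha$.
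\end{proof}

\begin{proof}[Proof of Lemma \ref{slack}]
The field $N=\cof\nabla y-I$ is bounded and divergence free in $3Q\setminus\Sigma$. It satisfies $|N|\le C|\nabla w|$ and $|N-\nabla w|\le C\dd_y$, because $\cof R=R$ on $SO(d)$. Let $\beta\in C_c^\infty(3Q;[0,1])$ equal one on $Q$. We test $\operatorname{div}N=0$ with $\beta T_\alpha(w)\min\{\dist(\cdot,\Sigma)/\rho,1\}$ and let $\rho\to0$. This gives
\[
\int\beta\,N:DT_\alpha(w)\nabla w\,dx\le C\hn(\Sigma\cap3Q)+C\int_{3Q}|\nabla w|\,dx .
\]
We apply \eqref{rank2} to a rotation nearest to $\nabla y$. By Young's inequality the integrand on the left is at least $\beta(c|\nabla w|^2-C\dd_y^2)/(\alpha+|w|)$.
\end{proof}

The two remaining proofs share the following observations. Let $Q=(-1,1)^d$, $\hn(\Sigma_k\cap3Q)\to0$, and $\int_{3Q}\dd_{y_k}^2\to0$. We claim that there are rigid motions $a_k$ with
\begin{equation}\label{crude}
y_k-a_k\to0\ \text{ in measure on }3Q,\qquad\int_{3Q}|\nabla y_k-\nabla a_k|\to0 .
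\end{equation}
Indeed, (K) with $p=4$ gives $v_k=y_k$ outside of sets $\omega_k$ with $|\omega_k|\to0$. By Korn's inequality and $|\nabla y_k|\le C_0$, the gradients $\nabla v_k$ are bounded in $L^4$. Thus $\dist(\nabla v_k,SO(d))\to0$ in $L^2$, and \eqref{crude} follows from (R).

Suppose in addition that $\alpha_k\to0$, that $\int_{3Q}\dd_{y_k}^2\le C\alpha_k^2$, and that $u_k=w_k/\alpha_k$ is uniformly bounded on subsets of $Q$ of measure at least $|Q|/2$. Then $\nabla a_k\to I$ in \eqref{crude}, so Lemma~\ref{slack} shows $\int_Q|\nabla w_k|^2/(\alpha_k+|w_k|)\to0$. For $N\ge1$, the set of $\xi\in\Sp$ with $|u_k(x)\cdot\xi|\le N$ has measure at most $CN/(1+|u_k(x)|)$. Therefore
\begin{equation}\label{window}
\int_{\Sp}\int_{Q\cap\{|u_k\cdot\xi|\le N\}}\frac{|\nabla w_k|^2}{\alpha_k}\,dx\,d\xi\to0 .
\end{equation}
The integrand controls the loss of length along lines, since
\begin{equation}\label{green}
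\nabla u_k\xi\cdot\xi=\mathsf E_k\xi\cdot\xi-\frac{|\nabla w_k\xi|^2}{2\alpha_k},\qquad\mathsf E_k:=\frac{\nabla y_k^T\nabla y_k-I}{2\alpha_k},\qquad|\mathsf E_k|\le\frac{C\dd_{y_k}}{\alpha_k}.
\end{equation}
We write $[t]_N=\max\{-N,\min\{t,N\}\}$.

\begin{proof}[Proof of Lemma \ref{rig}]
We may assume $\ell=1$ and $\tau\le\tau_0$. Suppose that the claim fails for $t_\tau=1/k$ and $C_\tau=k$, with a map $y_k$. Let $\alpha_k$ be the infimum of all $\alpha>0$ for which a rigid motion as in the statement exists. Then $\alpha_k>0$ and $\|\dd_{y_k}\|_{L^2(3Q)}/\alpha_k\to0$. By \eqref{crude}, $\alpha_k\to0$. After composing $y_k$ with a rigid motion, we may assume that $u_k=w_k/\alpha_k$ satisfies $|u_k|\le2$ on a set $X_k$ with $|Q\setminus X_k|\le\tau|Q|$.

For an unblocked pair with direction $\xi$,
\[
\big|[u_k(x')\cdot\xi]_3-[u_k(x)\cdot\xi]_3\big|\le\int_{[x,x']\cap\{|u_k\cdot\xi|\le3\}}|\nabla u_k\xi\cdot\xi|\,d\mathcal H^1 .
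\]
By \eqref{crofton}, \eqref{window}, and \eqref{green}, the left-hand side tends to zero in measure on $Q\times Q$. If $x\in X_k$ and the left-hand side is less than one, neither truncation is active. Hence $(u_k(x')-u_k(x))\cdot(x'-x)\to0$ in measure on $X_k\times Q$.

Lemma~\ref{pairs} and a diagonal argument give skew matrices $S_k$ and vectors $c_k$ with $u_k(x)-S_kx-c_k\to0$ in measure on $Q$. They are bounded since $|u_k|\le2$ on $X_k$. The rigid motions $a_k(x)=\exp(\alpha_kS_k)x+\alpha_kc_k$ then satisfy $(y_k-a_k)/\alpha_k\to0$ in measure. Thus $\alpha_k/2$ is admissible for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
Take $\alpha_k=\lambda_k$ and $N>1+\sup_{x\in Q}|Gx|$, and let $\mathsf E$ be a weak limit point of $\mathsf E_k$. For $\beta\in C_c^\infty(Q)$ and $\xi\in\Sp$,
\[
-\int_Q[u_k\cdot\xi]_N\,\partial_\xi\beta\,dx=\int_{Q\cap\{|u_k\cdot\xi|\le N\}}\beta\,\nabla u_k\xi\cdot\xi\,dx+O(\hn(\Sigma_k\cap Q)).
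\]
We integrate against a bounded function of $\xi$ and use \eqref{window} and \eqref{green}. In the limit we obtain $\int\beta\,G\xi\cdot\xi=\int\beta\,\mathsf E\xi\cdot\xi$ for a.e.\ $\xi$, which is the claim.
\end{proof}

\subsection{Proof of Proposition \ref{korn}}\label{sec:korn}
Let $m$ be the bracket on the right-hand side. All cubes are open dyadic subcubes of $Q_0$. We denote by $r_Q$ the side of $Q$ and by $\hat Q$ its parent, and we set $\|a\|_Q=\sup_Q|a|$. An infinitesimal rigid motion $a$ satisfies
\begin{gather}
\int_Q\frac{|\nabla a|}{1+|a|}\,dx\le Cr_Q^{d-1}\frac{r_Q|\nabla a|}{1+\|a\|_Q},\label{N2}\\
\big|\{(x,\xi)\in\hat Q\times\Sp:|a(x)\cdot\xi|<\theta\|a\|_Q\}\big|\le C\theta^{1/2}|Q|.\label{N1}
\end{gather}
Estimate \eqref{N2} is clear if $r_Q|\nabla a|\le\max\{1,c\|a\|_Q\}$ with $c$ small. Otherwise we use that $|a(x)|\ge c|\nabla a|\dist(x,Y)$ for an affine subspace $Y$ of codimension two. For \eqref{N1} we distinguish whether $|a(x)|\le\theta^{1/2}\|a\|_Q$ or not.

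\emph{Step 1: Stopping cubes.} Call $Q$ \emph{calm} if $\int_Q|e(v)|^2\le r_Q^{d-3/2}$, and \emph{clear} if its blocked pairs have measure at most $\eta_0|Q|^2$. Call it \emph{good} if both hold. Among the cubes of side $r$, at most $mr^{3/2-d}$ are not calm, and by \eqref{crofton} at most $Cmr^{1-d}$ are not good.

For an unblocked pair, $|(v(x')-v(x))\cdot\xi|\le\int_{[x,x']}|e(v)|$. In a calm cube the mean of this integral over all pairs is at most $Cr_Q^{1/4}$. We fix $\eta_0=\eta_0(d)$ small. By Chebyshev's inequality and Lemma~\ref{pairs}, each good $Q$ has an infinitesimal rigid motion $a_Q$ with
\begin{equation}\label{aQ}
|\{x\in Q:|v-a_Q|>C_1r_Q^{1/4}\}|\le2^{-d-2}|Q| .
\end{equation}
If $\hat Q$ is good as well, then $\|a_Q-a_{\hat Q}\|_Q\le Cr_Q^{1/4}$.

For a.e.\ $x$, all small cubes containing $x$ are good. Let $Q(x)\ni x$ be the largest cube such that all cubes $Q\subset Q(x)$ containing $x$ are good. It belongs to the family $\mathcal F$ of good cubes which equal $Q_0$ or have a parent that is not good. In particular $|\{x:r_{Q(x)}=r\}|\le Cmr$. Summing over the scales and using the continuity of $v$ at $x$, we get
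\begin{equation}\label{tele}
|v(x)-a_{Q(x)}(x)|\le C,\qquad|\nabla a_Q-\nabla a_{Q(x)}|\le Cr_Q^{-3/4}\quad\text{for }x\in Q\subset Q(x).
\end{equation}

\emph{Step 2: Reduction to a sum over $\mathcal F$.} If $\hn(\Sigma\cap Q)\le c\,r_Q^{d-1}$ with $c$ small, let $\omega_Q$ be the set given by (K) on $Q$, so that $|\omega_Q|\le|Q|/4$. Otherwise let $\omega_Q=Q$. In both cases $|\omega_Q|\le Cr_Q\hn(\Sigma\cap Q)$. If $Q$ is good and $\omega_Q\ne Q$, Korn's inequality gives an infinitesimal rigid motion $\tilde a_Q$ with
\[
\int_{Q\setminus\omega_Q}|\nabla v-\nabla\tilde a_Q|^2+r_Q^{-2}|v-\tilde a_Q|^2\,dx\le C\int_Q|e(v)|^2\,dx .
\]
Comparison with \eqref{aQ} shows $|\nabla\tilde a_Q-\nabla a_Q|\le Cr_Q^{-3/4}$.

Let $Y_r$ be the set of $x$ for which the largest cube $Q\subset Q(x)$ with $x\in Q\setminus\omega_Q$ has side $r$. For such $x$, either $Q=Q(x)$ or $x\in\omega_{\hat Q}$. Hence $|Y_r|\le Cmr$, and by \eqref{tele}
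\[
\int_{Y_r}|\nabla v-\nabla a_{Q(x)}|\,dx\le C(m|Y_r|)^{1/2}+C|Y_r|r^{-3/4}\le Cmr^{1/4}.
\]
We sum over dyadic $r$ and use \eqref{tele} and \eqref{N2}. This gives
\[
\int_{Q_0\setminus\Sigma}\frac{|\nabla v|}{1+|v|}\le Cm+C\sum_{Q\in\mathcal F}r_Q^{d-1}\gamma_Q,\qquad\gamma_Q:=\frac{r_Q|\nabla a_Q|}{1+\|a_Q\|_Q}\le C .
\]
The cube $Q_0$ and the cubes whose parent is not calm contribute at most $Cm$. It remains to treat the family $\mathcal F'$ of good cubes whose parent is calm but not clear.

\emph{Step 3: Rays.} Let $Q\in\mathcal F'$, $r=r_Q$, and $X=\{x\in\hat Q\setminus\Sigma:|v-a_Q|\le C_2r^{1/4}\}$ with $C_2\ge C_1$ large. We claim that the blocked pairs in $X\times\hat Q$ have measure at least $c|Q|^2$.

If $|\hat Q\setminus X|\le\eta_0|\hat Q|/2$, this holds because $\hat Q$ is not clear. Otherwise consider the pairs $(x,x')$ with $x\in Q$, $|v(x)-a_Q(x)|\le C_1r^{1/4}$, and $x'\in\hat Q\setminus X$. They have measure at least $c\eta_0|Q|^2$. If such a pair is unblocked, then $h=v(x')-a_Q(x')$ satisfies $|h\cdot\xi|\le C_1r^{1/4}+\int_{[x,x']}|e(v)|$. As $|h|>C_2r^{1/4}$, we have
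\[
|h\cdot\xi|\le C_2^{-1/2}|h|\qquad\text{or}\qquad\int_{[x,x']}|e(v)|\ge(C_2^{1/2}-C_1)r^{1/4}.
\]
For fixed $x'$, the first condition confines $x$ to a slab of width $CC_2^{-1/2}r$. The second is rare because $\hat Q$ is calm. For $C_2$ large, at least half of the pairs considered are therefore blocked, and the claim follows.

In polar coordinates, the set of $(x,\xi)\in X\times\Sp$ whose ray $x+t\xi$ hits $\Sigma$ inside $\hat Q$ has measure at least $c|Q|$. Let $z$ be the first hitting point, and let $v^-(z,\xi)=\lim_{t\downarrow0}v(z-t\xi)\cdot\xi$. Note that $a(z)\cdot\xi=a(x)\cdot\xi$ for infinitesimal rigid motions $a$. We claim that, for suitable $C_3$ and $\theta_0>0$, half of this set satisfies
\begin{itemize}
\item[(a)] $|v^-(z,\xi)-a_Q(z)\cdot\xi|\le C_3r_Q^{1/4}$,
\item[(b)] $|a_Q(z)\cdot\xi|\ge\theta_0\|a_Q\|_Q$,
\item[(c)] $|(a_{Q'}-a_Q)(z)\cdot\xi|\ge\theta_0r_{Q'}^{1/8}\|a_{Q'}-a_Q\|_Q$ for all $Q'\in\mathcal F'$ with $\hat Q'\supset\hat Q$.
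\end{itemize}
For (a) we discard the rays on which $\int|e(v)|$ within $\hat Q$ exceeds a large multiple of $r^{1/4}$. For (b) and (c) we use \eqref{N1}. There are at most $2^d$ cubes $Q'$ of each size, so the discarded measure is at most $C\theta_0^{1/2}|Q|$.

Let $\mathcal R_Q$ be the set of $(z,\xi)\in(\Sigma\cap\hat Q)\times\Sp$ satisfying (a)--(c), and let $d\mathfrak m=|\xi\cdot\nu_\Sigma|\,d\hn\,d\xi$. The change of variables $x=z-t\xi$ with $0<t<Cr$ gives $\mathfrak m(\mathcal R_Q)\ge c\,r_Q^{d-1}$. The total mass of $\mathfrak m$ over $Q_0$ is at most $Cm$. It therefore suffices to prove, for each $(z,\xi)$, that
\begin{equation}\label{pack}
\sum_{Q\in\mathcal F':\,(z,\xi)\in\mathcal R_Q}\gamma_Q\le C .
\end{equation}

\emph{Step 4: Summation along a ray.} List these cubes as $Q_1,Q_2,\dots$ with sides $r_1\ge r_2\ge\dots$, and write $a_j=a_{Q_j}$. Their parents contain $z$. Hence the parents are nested, and each size occurs at most $2^d$ times. By (a) and (c), $\|a_j-a_{j+1}\|_{Q_{j+1}}\le Cr_j^{1/8}$, so that $|\nabla a_{j+1}-\nabla a_j|\le Cr_j^{1/8}/r_{j+1}$. By (a) and (b),
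\[
r_1|\nabla a_1|\le C|a_1(z)\cdot\xi|\le C+C|a_j(z)\cdot\xi|\le C(1+\|a_j\|_{Q_j}).
\]
Consequently $\gamma_{Q_j}\le Cr_j/r_1+C\sum_{i<j}r_i^{1/8}r_j/r_{i+1}$. Since $\sum_{j>i}r_j\le Cr_{i+1}$ and $\sum_ir_i^{1/8}\le C$, we obtain \eqref{pack}. \qed

\section{Approximation of quasi-static crack growth}\label{sec:evo}

\subsection{Quasi-static lattice model}
Let $g\in W^{1,1}(0,T;W^{1,\infty}(\R^d;\R^d))$ and $\eps_n\to0$. Let $0=t_n^0<t_n^1<\dots<t_n^{N_n}=T$ be partitions whose mesh tends to zero. We use the index $n$ in place of $\eps_n$. Starting from $\B_n^{-1}=\emptyset$, we choose $(y_n^k,\B_n^k)$ as a solution of
\begin{equation}\label{scheme}
\min\big\{E_n(y,\B):\ y=\id+\sqrt{\eps_n}\,g(t_n^k)\text{ on }\Lat_n\setminus\Omega,\ \ \B\supset\B_n^{k-1}\big\}.
\end{equation}
Solutions exist: there are finitely many $\B$, and for each of them the energy is continuous and coercive up to translations of the components of the unbroken graph. For $t\in[t_n^k,t_n^{k+1})$, and for $t=T$ if $k=N_n$, we set $(y_n(t),\B_n(t))=(y_n^k,\B_n^k)$.

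For a pair $(y_n,\B_n)$ we define the rescaled displacement and bond strains by
\[
u_n(x)=\frac{y_n(x)-x}{\sqrt{\eps_n}},\qquad\sigma_{n,\xi}(x)=\begin{cases}s_b/\sqrt{\eps_n}&\text{if }b=(x,x+\eps_n\xi)\text{ is an unbroken bond},\\0&\text{otherwise}.\end{cases}
\]
Functions on $\Lat_n$ are extended as constants on the cells $x+\eps_n\Pi$, and by zero elsewhere. We denote by $m_n(\B)$ the measure which puts the mass $\eps_n^{d-1}\kappa_\xi$ at the first endpoint of each bond in $\B$.

\subsection{Quasi-static fracture evolution}
For symmetric $G$, unit vectors $\nu$, and rectifiable $K$ let
\[
\C G:G=\sum_{\xi\in\V}k_\xi(G\hat\xi\cdot\hat\xi)^2,\qquad\varphi(\nu)=\sum_{\xi\in\V}\kappa_\xi|\xi\cdot\nu|,\qquad\Phi(K)=\int_K\varphi(\nu_K)\,d\hn .
\]
Both $\C$ and $\varphi$ are positive, since $\V$ contains the edges of a simplex. The energy \eqref{griffith} is $\mathcal E(u,K)=\mathcal E^{\rm el}(u)+\Phi(K)$ with $\mathcal E^{\rm el}(u)=\int_{\Omega'}\C e(u):e(u)\,dx$. For rectifiable $K\subset\overline\Omega\cap\Omega'$ and a Lipschitz function $h$, let $AD(h,K)$ be the set of $v\in GSBD^2(\Omega')$ with $v=h$ on $D$ and $J_v\tsub K$.

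\begin{definition}\label{def:evo}
A map $t\mapsto(u(t),K(t))$ with $u(t)\in AD(g(t),K(t))$ is an \emph{irreversible quasi-static crack evolution} if the following hold.
\begin{itemize}
\item[(a)] \emph{Initial condition:} $K(0)=J_{u(0)}$ up to a null set, and $u(0)$ minimizes $\mathcal E(v,J_v)$ among all $v\in GSBD^2(\Omega')$ with $v=g(0)$ on $D$.
\item[(b)] \emph{Irreversibility:} $K(t')\tsub K(t)$ for $t'\le t$.
\item[(c)] \emph{Global stability:} $\mathcal E(u(t),K(t))\le\mathcal E(v,H)$ whenever $K(t)\tsub H$ and $v\in AD(g(t),H)$.
\item[(d)] \emph{Energy balance:} for every $t$,
\[
\mathcal E(u(t),K(t))=\mathcal E(u(0),K(0))+2\int_0^t\int_{\Omega'}\C e(u(t')):e(\dot g(t'))\,dx\,dt' .
\]
\end{itemize}
\end{definition}

\subsection{Main result}
Pieces which have been broken off can move freely. As in \cite{FSS,CFS}, let $P(t)\subset\Omega$ be the largest set of finite perimeter, up to null sets, with $\partial^*P(t)\cap\Omega'\tsub K(t)$.

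\begin{theorem}[From the lattice to crack growth]\label{main}
Let $d\ge2$, and let $(y_n,\B_n)$ be any solutions of \eqref{scheme}. There are a subsequence, independent of $t$, and an irreversible quasi-static crack evolution $(u,K)$ such that for every $t\in[0,T]$:
\begin{itemize}
\item[(i)] $u_n(t)\to u(t)$ in measure on $\Omega'\setminus P(t)$;
\item[(ii)] $\sigma_{n,\xi}(t)\to e(u(t))\hat\xi\cdot\hat\xi$ strongly in $L^2(\Omega')$ for all $\xi\in\V$;
\item[(iii)] $\Eel_n(y_n(t),\B_n(t))\to\mathcal E^{\rm el}(u(t))$ and $\mu_n(\B_n(t))\to\Phi(K(t))$;
\item[(iv)] $m_n(\B_n(t))$ converges weakly$^*$ to $\varphi(\nu_{K(t)})\,\hn\llcorner K(t)$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) By minimality, every unbroken bond satisfies $W_\xi(s_b)\le\kappa_\xi$. On first loading, a bond thus has the potential $\min\{W_\xi,\kappa_\xi\}$. No convexity is assumed, so in tension this can be a Lennard-Jones or Morse potential with a cut-off radius.

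(ii) Bounded energy allows strains of order one near the cracks and arbitrary rotations of fragments. The linear theory is a conclusion of the theorem.
\end{remark}

\section{Preparations}\label{sec:prep}

\subsection{Convergence of sets of bonds}
For $E\subset\Lat_n$ let $\partial_nE$ be the set of bonds with exactly one endpoint in $E$. We denote by $\mu_n(\B;X)$ the contribution to $\mu_n(\B)$ of the bonds with an endpoint in $X$. For $X\subset\R^d$ let $|X|_n=\eps_n^d\#(X\cap\Lat_n)$, and let $H_{x,\nu}=\{z:(z-x)\cdot\nu>0\}$.

\begin{definition}\label{def:carry}
Let $(\B_n)$ be a sequence of sets of bonds. A point $x\in\overline\Omega\cap\Omega'$ is a \emph{cut point} with normal $\nu$ if
\[
\lim_{r\to0}\ \limsup_{n\to\infty}\ \min_{E\subset\Lat_n\cap\Omega}\Big\{\frac{|(E\triangle H_{x,\nu})\cap B_r(x)|_n}{r^d}+\frac{\mu_n(\partial_nE\setminus\B_n;B_r(x))}{r^{d-1}}\Big\}=0 .
\]
A rectifiable set $K\subset\overline\Omega\cap\Omega'$ is \emph{carried} by $(\B_n)$ if $\hn$-a.e.\ $x\in K$ is a cut point with normal $\nu_K(x)$ or $-\nu_K(x)$. We write $\B_n\to K$ if $K$ is carried by $(\B_n)$, and if $K'\tsub K$ for each rectifiable $K'$ carried by a subsequence.
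\end{definition}

For $x\in\Omega$ the sign of $\nu$ is irrelevant, as one can pass to complements. At a.e.\ $x\in\partial\Omega$ only the inner normal of $\Omega$ is possible. Being carried is preserved under subsequences, under enlarging $\B_n$, and under countable unions of the sets $K$.

\begin{lemma}[Lower semicontinuity]\label{lsc}
Let $\mu_n(\B_n)$ be bounded and let $K$ be carried by $(\B_n)$. Then $\Phi(K\cap U)\le\liminf_nm_n(\B_n)(U)$ for all open $U\subset\Omega'$.
\end{lemma}

\begin{proof}
We pass to a subsequence which realizes the lower limit and for which $m_n(\B_n)$ converges weakly$^*$ to some $m$. Let $x$ be a cut point with normal $\nu$, and let $E_n$ be the minimizers in Definition~\ref{def:carry} for the radius $r$. Fix $\beta\in C_c^\infty(B_1;[0,1])$ and set $\beta_r=\beta((\cdot-x)/r)$. For $\xi\in\V$, summation by parts gives
\[
\eps_n^{d-1}\sum_z|\chi_{E_n}(z+\eps_n\xi)-\chi_{E_n}(z)|\beta_r(z)\ge\Big|\eps_n^d\sum_z\chi_{E_n}(z)\frac{\beta_r(z-\eps_n\xi)-\beta_r(z)}{\eps_n}\Big| .
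\]
The lower limit of the right-hand side is at least $|\xi\cdot\nu|\int_{\partial H_{x,\nu}}\beta_r\,d\hn-o(r^{d-1})$. We multiply by $\kappa_\xi$, sum over $\xi$, and let $\beta$ approach $\chi_{B_1}$. This shows
\[
\liminf_{r\to0}\frac{m(\overline{B_r(x)})}{\hn(B_r(x)\cap\partial H_{x,\nu})}\ge\varphi(\nu).
\]
Differentiation of measures on the $C^1$ pieces of $K$ gives $m\ge\varphi(\nu_K)\hn\llcorner K$.
\end{proof}

\begin{lemma}[Helly's theorem]\label{helly}
Let $t\mapsto\B_n(t)$ be increasing on $[0,T]$ with $\mu_n(\B_n(T))$ bounded. Along a subsequence, $\B_n(t)\to K(t)$ for all $t$, and $K(t')\tsub K(t)$ for $t'\le t$.
\end{lemma}

\begin{proof}
First fix $t$. By Lemma~\ref{lsc}, the sets carried by subsequences have bounded measure. We choose nested subsequences and sets $K_j$ as follows. The set $K_j$ is carried by the $j$-th subsequence, and $\hn(K_j)$ is within $2^{-j}$ of the supremum over all sets carried by subsequences of the $(j-1)$-th one. The diagonal sequence carries $K=\bigcup_jK_j$. If a subsequence of it carries $K'$, then $\hn(K\cup K')\le\hn(K_j)+2^{-j}$ for all $j$. Hence $K'\tsub K$.

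We do this for all $t$ in a countable dense set $I$ containing $0$ and $T$. Monotonicity follows from Definition~\ref{def:carry}. For $t\notin I$, let $K^-(t)$ be the union of the $K(t')$ with $t'\in I$, $t'<t$, and let $K^+(t)$ be the intersection of those with $t'>t$. Then $K^-(t)$ is carried by $(\B_n(t))$, and each set carried by a subsequence lies in $K^+(t)$ up to a null set. These two sets agree up to a null set except for countably many $t$. For the exceptional times we extract once more.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{comp}
Let $E_n(y_n,\B_n)$ be bounded, and let $y_n=\id+\sqrt{\eps_n}g_n$ on $\Lat_n\setminus\Omega$ with $g_n\to h$ in $W^{1,\infty}$. Then there are a subsequence, a set $A\subset\Omega$ of finite perimeter, and $u\in GSBD^2(\Omega')$ with $u=h$ on $D$ and $u=0$ on $A$ such that:
\begin{itemize}
\item[(i)] $u_n\to u$ in measure on $\Omega'\setminus A$, and $|u_n|\to\infty$ in measure on $A$;
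\item[(ii)] on $\Omega'\setminus A$ we have $\sigma_{n,\xi}\rightharpoonup e(u)\hat\xi\cdot\hat\xi$ in $L^2$ and $p_{(x,x+\eps_n\xi)}\to\hat\xi$ in measure;
\item[(iii)] $J_u\cup(\partial^*A\cap\Omega')$ is carried by $(\B_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
We write $\eps=\eps_n$. Let $\hat y_n$ and $\Sigma_n$ be as in Lemma~\ref{interp}, and let $\hat u_n=(\hat y_n-\id)/\sqrt\eps$. Call a point \emph{safe} if all simplices within distance $N\eps$ are regular, where $N$ is large in terms of $\mathcal T$ and $\V$. The unsafe points have measure $O(\eps)$, and there are $O(\eps^{1-d})$ unsafe atoms. At safe points $|u_n-\hat u_n|\le C\sqrt\eps$. We may assume that $\hn\llcorner\Sigma_n+\eps^{-1}\dd_{\hat y_n}^2dx$ converges weakly$^*$ to a finite measure $m$.

\emph{Step 1: Displacements.} We apply Lemma~\ref{coarse} on $\Omega'$ with $\lambda=\sqrt\eps$, $\ell=\lambda^{1/3}$, and $\tau=1/10$, and obtain $\bar y_n$. We claim that $(\hat y_n-\bar y_n)/\lambda\to0$ in measure on the good cells. To see this, apply the lemma a second time with any smaller $\tau$. On a cell which is good for both, the two approximations are within $C\ell\dd_Z$ of affine maps and of each other, where $\dd_Z$ is the larger of the two numbers. The bad cells have vanishing volume, and $\ell\dd_Z/\lambda\to0$ in $L^2$. The claim thus follows from Lemma~\ref{coarse}(iii), since $\tau$ is arbitrary.

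Next we apply Lemma~\ref{level} to the union $V$ of all good cells, with $\ell'=1$ and $\theta=\lambda^{2/3}$. Let $v_n=(\bar y_n-\id)/\lambda$ on $V'$, and $v_n=ne_1$ on the rest of $\Omega'$. Then (C) applies to $v_n$ and yields $A$ and $u$. Moreover, for each $\Lambda>0$,
\[
|V''\cap\{|\bar y_n-\id|\le\Lambda\lambda\}|\le C(1+\Lambda)\lambda/\theta\to0 .
\]
This gives (i). The boundary condition shows that $|A\cap D|=0$ and $u=h$ on $D$.

\emph{Step 2: Strains.} Along a subsequence, $\mathsf E_n=(\nabla\hat y_n^T\nabla\hat y_n-I)/(2\sqrt\eps)$ converges weakly in $L^2$ to some $\mathsf E$. Almost every $x_0\notin A$ is a Lebesgue point of $\mathsf E$ and of $\chi_A$, a point of approximate differentiability of $u$, and satisfies $m(B_r(x_0))=O(r^d)$. For $r_k\to0$ choose $n=n_k$ large enough. Then the maps
\[
z\mapsto\big(\hat y_n(x_0+r_kz)-x_0-\sqrt\eps\,u(x_0)\big)/r_k
\]
satisfy the assumptions of Lemma~\ref{lin} with $\lambda_k=\sqrt\eps$ and $G=\nabla u(x_0)$. Also, the means of $\mathsf E_n$ on $x_0+(-r_k,r_k)^d$ tend to $\mathsf E(x_0)$. Hence $\mathsf E=e(u)$ a.e.\ outside of $A$.

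For safe $x$ let $\dd^*(x)$ be the maximum of $\dd_{\hat y_n}$ on the simplices within distance $N\eps$. By Lemma~\ref{interp}, the gradients on these simplices are within $C\dd^*$ of one rotation. Let $\beta_z(x)$ be the barycentric coordinates of $x$ in its simplex. By periodicity, $\hat y_n(x+\eps\xi)-\hat y_n(x)$ is the convex combination, with weights $\beta_z(x)$, of the vectors $y_n(z+\eps\xi)-y_n(z)$. It is also the integral of $\nabla\hat y_n\,\eps\xi$ along the segment. Expanding its length in both ways gives, for a.e.\ safe $x$,
\[
\sum_z\beta_z(x)\,s_{(z,z+\eps\xi)}=\sqrt\eps\int_0^1\mathsf E_n(x+t\eps\xi)\hat\xi\cdot\hat\xi\,dt+O(\dd^*(x)^2).
\]
We have $\|\dd^*\|^2_{L^2}\le C\eps$, and the broken bonds and unsafe points occupy a volume $O(\eps)$. Since $\sigma_{n,\xi}$ is bounded in $L^2$, it follows that $\sigma_{n,\xi}\rightharpoonup\mathsf E\hat\xi\cdot\hat\xi$.

Finally, Lemma~\ref{slack} with $\alpha=\sqrt\eps$ shows that $|\nabla\hat y_n-I|^2/(1+|\hat u_n|)\to0$ in $L^1_{\rm loc}(\Omega')$. Thus $\nabla\hat y_n\to I$ in measure outside of $A$. As $|p_{(x,x+\eps\xi)}-\nabla\hat y_n\hat\xi|\le C\dd^*$ at safe points, (ii) follows.

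\emph{Step 3: Cut points.} For $\hn$-a.e.\ $x_0\in J_u\cup(\partial^*A\cap\Omega')$ there are a normal $\nu$, a vector $c$, and numbers $\Lambda>0$, $M\ge1$ with the following properties, where $H=H_{x_0,\nu}$ and $U_r=x_0+(-2r,2r)^d$:
\begin{itemize}
\item $m(\overline{U_r})<M(2r)^{d-1}$ for small $r$;
\item on the complement of $H$, the set $A$ has density zero at $x_0$ and $u$ has the trace $c$;
\item on $H$, the set $A\cup\{|u-c|>2\Lambda\}$ has density one at $x_0$;
\item if $x_0\in\partial\Omega$, then $\nu$ is the inner normal of $\Omega$ and $c=h(x_0)$.
\end{itemize}
We show that $x_0$ is a cut point. Fix $\tau>0$, take $L$ from Theorem~\ref{sep}, and set $\lambda_0=\Lambda e^{-L}$ and $F=F_{\lambda_0}$. By (i),
\begin{equation}\label{half}
\lim_{r\to0}\limsup_{n\to\infty}r^{-d}\int_{U_r}|F(\hat u_n-c)-L\chi_H|\,dx=0 .
\end{equation}
Let $r$ be small, with $2r\le\lambda_0^2$. For large $n$ the map $z\mapsto(\hat y_n(x_0+2rz)-x_0-\sqrt\eps c)/(2r)$ satisfies \eqref{bounds} with $\lambda=\sqrt\eps\lambda_0/(2r)$. Scaling back, Theorem~\ref{sep} gives $f=\vartheta F(\hat u_n-c)+\zeta$ on $U_r$. Here $\vartheta$ and $\zeta$ have Lipschitz constants $O(\eps^{-1/2})$ for fixed $r$ and $\tau$, and
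\begin{equation}\label{fest}
r^{1-d}\int_{U_r\setminus\Sigma_n}|\nabla f|+r^{-d}\int_{U_r}|f-F(\hat u_n-c)|\le C\tau L .
\end{equation}
In the rest of this step, $C$ depends only on the lattice data and on $\Omega$.

We define a function $f_n$ on the atoms of $B_{3r/2}(x_0)$. At a safe atom it is the mean of $f$ on $B_\eps(x)$, and at an unsafe atom it is $\vartheta F(u_n-c)+\zeta$. At safe atoms these two values differ by $O(\sqrt\eps)$. For a bond $b=(x,x')$ with safe endpoints, Poincar\'e's inequality gives
\[
\eps^{d-1}|f_n(x')-f_n(x)|\le C\int_{B_{N\eps}(x)}|\nabla f| .
\]
For any bond, $|u_n(x')-u_n(x)|\le C\sqrt\eps(1+|s_b|)$, and so $|f_n(x')-f_n(x)|=O(\sqrt\eps)(1+|s_b|)$. By the energy bound, the unbroken bonds with an unsafe endpoint thus contribute $O(\sqrt\eps)$ in total. Summing over the unbroken b\noindent onds with an endpoint in $B_r(x_0)$, we get
\begin{equation}\label{disc}
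\eps^{d-1}\sum|f_n(x')-f_n(x)|\le C\tau Lr^{d-1}+o(1).
\end{equation}

If $x_0\in\partial\Omega$, we reset $f_n=0$ on the atoms outside of $\Omega$. Let us check that \eqref{disc} persists. For small $r$ and large $n$, we have $F(u_n-c)=0$ at these atoms, so their old value is $\zeta+O(\sqrt\eps)$. Likewise $f=\zeta$ on $D\cap U_r$ outside of a set of volume $O(\eps)$. The sum in \eqref{disc} therefore increases by at most
\[
\frac C\eps\int_{D\cap B_{3r/2}(x_0)\cap\{\dist(\cdot,\partial\Omega)<N\eps\}}\zeta+o(1)\le C\int_{D\cap U_r}\Big(|\nabla\zeta|+\frac\zeta r\Big)+o(1)\le C\tau Lr^{d-1}+o(1).
\]
Here we integrated along segments transversal to the Lipschitz boundary and used \eqref{fest}.

By \eqref{half} and \eqref{fest}, also $\eps^d\sum_{x\in B_r(x_0)}|f_n-L\chi_H|\le C\tau Lr^d$ for small $r$ and large $n$. We combine this with \eqref{disc} and average over $t\in(0,L)$. Some set $E=\{f_n>t\}\subset\Lat_n\cap\Omega$ then makes the expression in Definition~\ref{def:carry} at most $C\tau+o(1)$. As $\tau$ is arbitrary, $x_0$ is a cut point.
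\end{proof}

\begin{lemma}\label{strong}
In the situation of Proposition~\ref{comp}, $\mathcal E^{\rm el}(u)\le\liminf_n\Eel_n(y_n,\B_n)$. If $\Eel_n(y_n,\B_n)\to\mathcal E^{\rm el}(u)$, then $\sigma_{n,\xi}\to e(u)\hat\xi\cdot\hat\xi$ strongly in $L^2(\Omega')$.
\end{lemma}

\begin{proof}
Let $\chi_{n,\xi}$ be the characteristic function of $\{|\sigma_{n,\xi}|\le\eps_n^{-1/4}\}$, which tends to one in measure. By \eqref{W},
\[
\Eel_n(y_n,\B_n)\ge\sum_\xi\int\big((k_\xi-o(1))\chi_{n,\xi}+c(1-\chi_{n,\xi})\big)\sigma_{n,\xi}^2\,dx .
\]
Both claims follow from Proposition~\ref{comp}(ii), since $e(u)=0$ on $A$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Energy bound}
For a Lipschitz function $h$ and a bond $b=(x,x+\eps_n\xi)$ let $D_bh=(h(x+\eps_n\xi)-h(x))/(\eps_n|\xi|)$. The power of the bond forces is
\[
\mathcal P_n(y,\B)[h]=\eps_n^{d-1/2}\sum_{b\notin\B,\ |s_b|\le1/2}W_\xi'(s_b)\,\hat p_b\cdot D_bh .
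\]
We write $E_n(t)=E_n(y_n(t),\B_n(t))$, and similarly $\Eel_n(t)$ and $\mathcal P_n(t)$.

\begin{lemma}[Discrete energy estimate]\label{est}
We have $E_n(t)\le C$ and $|\mathcal P_n(t)[h]|\le C\|\nabla h\|_\infty$. Moreover, uniformly in $t$,
\begin{equation}\label{upper}
E_n(t)\le E_n(0)+\int_0^t\mathcal P_n(t')[\dot g(t')]\,dt'+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{scheme} with $(\id+\sqrt{\eps_n}g(t_n^k),\B_n^{k-1})$ gives $\Eel_n(t)\le C$ and $E_n(0)\le C$. The bound on $\mathcal P_n$ follows from $|W'_\xi(s)|\le C|s|$.

Let $\Eel_n(y,\B)$ and $\|\nabla h\|_\infty$ be bounded. We claim that
\[
\Eel_n(y+\sqrt{\eps_n}h,\B)\le\Eel_n(y,\B)+\mathcal P_n(y,\B)[h]+C\|\nabla h\|_\infty^2+C\sqrt{\eps_n}\|\nabla h\|_\infty .
\]
For the bonds with $|s_b|\le1/2$ this is Taylor's formula. For the other bonds, $W_\xi$ changes by at most $CW_\xi(s_b)\sqrt{\eps_n}\|\nabla h\|_\infty$. The term $W_{\rm or}$ changes only on simplices whose gradient has a fixed distance from $SO(d)$. By \eqref{coerc} and the energy bound there are $O(\eps_n^{1-d})$ of them, and each change is at most $C\sqrt{\eps_n}\|\nabla h\|_\infty$. This proves the claim.

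We test \eqref{scheme} with $(y_n^{k-1}+\sqrt{\eps_n}h_k,\B_n^{k-1})$, where $h_k=g(t_n^k)-g(t_n^{k-1})$, and sum over $k$. Since $\sum_k\|\nabla h_k\|_\infty\le C$ and $\max_k\|\nabla h_k\|_\infty\to0$, we obtain \eqref{upper} and the bound on $E_n(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The last ingredient is proved in Section~\ref{sec:stab}.

\begin{theorem}[Stability]\label{stab}
Let $K$ be carried by $(\B_n)$ with $\hn(K)<\infty$, and let $g_n\to h$ in $W^{1,\infty}$. Let $v\in GSBD^2(\Omega')$ with $v=h$ on $D$, and let $\tau>0$. Then there are $\B_n'\supset\B_n$ and $y_n'$ with $y_n'=\id+\sqrt{\eps_n}g_n$ on $\Lat_n\setminus\Omega$ such that
\[
\limsup_{n\to\infty}\Eel_n(y_n',\B_n')\le\mathcal E^{\rm el}(v)+\tau,\qquad\limsup_{n\to\infty}\mu_n(\B_n'\setminus\B_n)\le\Phi(J_v\setminus K)+\tau .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: Limiting evolution.} By Lemmas~\ref{est} and~\ref{helly} we pass to a subsequence with $\B_n(t)\to K(t)$ for all $t$. This gives irreversibility. Fix $t$. By Proposition~\ref{comp}, every subsequence has a further subsequence with a limit $(u,A)$. By Proposition~\ref{comp}(iii) and the maximality of $K(t)$,
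\[
J_u\cup(\partial^*A\cap\Omega')\tsub K(t).
\]
In particular $u\in AD(g(t),K(t))$. Let $u(t)$ be one such limit.

\emph{Step 2: Stability.} Let $v\in GSBD^2(\Omega')$ with $v=g(t)$ on $D$. The pair given by Theorem~\ref{stab} for $\B_n(t)$ and $K(t)$ is admissible in \eqref{scheme}. Letting $\tau\to0$ we get
\begin{equation}\label{unil}
\limsup_{n\to\infty}\Eel_n(t)\le\mathcal E^{\rm el}(v)+\Phi(J_v\setminus K(t)).
\end{equation}
Together with Lemma~\ref{strong}, this shows that every limit $u$ from Step 1 satisfies Definition~\ref{def:evo}(c). In particular $u$ minimizes $\mathcal E^{\rm el}$ on $AD(g(t),K(t))$, so $e(u)=e(u(t))$ by strict convexity. Choosing $v=u(t)$ in \eqref{unil} and using Lemma~\ref{strong} again, we obtain $\Eel_n(t)\to\mathcal E^{\rm el}(u(t))$ and (ii) along the whole sequence. In particular $t\mapsto e(u(t))$ is bounded and measurable in $L^2$.

\emph{Step 3: Displacements.} For any limit $(u,A)$ we have $A\subset P(t)$. The functions $k(u-u(t))$, $k\in\mathbb N$, have zero strain and jump only in $K(t)$. We apply (C) to them on $\Omega'$ and on every ball in $\Omega'$. It follows that $\{u\ne u(t)\}\subset\Omega$ has finite perimeter, with reduced boundary in $K(t)$ inside $\Omega'$. This set therefore lies in $P(t)$, and (i) follows.

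\emph{Step 4: Energy balance.} At $t=0$, Theorem~\ref{stab} with $\B_n=\emptyset$ and $K=\emptyset$, together with Lemmas~\ref{lsc} and~\ref{strong}, gives
\[
\mathcal E(u(0),K(0))\le\liminf_nE_n(0)\le\limsup_nE_n(0)\le\mathcal E(v,J_v)
\]
for all $v$ with $v=g(0)$ on $D$. Taking $v=u(0)$, we obtain the initial condition and $E_n(0)\to\mathcal E(u(0),K(0))$.

For Lipschitz $h$, the quotients $D_bh$ converge boundedly a.e.\ to $\nabla h\,\hat\xi$. By (ii) and \eqref{W}, the forces $W'_\xi(s_b)/\sqrt{\eps_n}$ on the unbroken bonds converge in $L^2$ to $2k_\xi e(u(t))\hat\xi\cdot\hat\xi$. This limit vanishes on $A$, while $\hat p_b\to\hat\xi$ in measure outside of $A$. Hence $\mathcal P_n(t)[h]\to2\int\C e(u(t)):e(h)$. By Lemma~\ref{lsc}, \eqref{upper}, and dominated convergence,
\begin{equation}\label{chain}
\mathcal E(u(t),K(t))\le\liminf_nE_n(t)\le\limsup_nE_n(t)\le\mathcal E(u(0),K(0))+2\int_0^t\!\!\int_{\Omega'}\C e(u):e(\dot g).
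\end{equation}
For the reverse inequality let $t_1<t_2$. We test the stability at $t_1$ with $u(t_2)-g(t_2)+g(t_1)$ and $K(t_2)$. This gives
\[
\mathcal E(u(t_2),K(t_2))-\mathcal E(u(t_1),K(t_1))\ge2\int_{t_1}^{t_2}\!\!\int_{\Omega'}\C e(u(t_2)):e(\dot g(t'))\,dx\,dt'-C\Big(\int_{t_1}^{t_2}\|\nabla\dot g\|_\infty\Big)^2 .
\]
By \cite[Lemma 4.12]{DFT} there are partitions of $[0,t]$ with vanishing mesh for which the step functions with the right endpoint values of $e(u)$ converge to $e(u)$ in $L^1(0,t;L^2)$. Summing over these partitions shows that equality holds throughout \eqref{chain}. This is the energy balance.

\emph{Step 5: Convergence of the cracks.} Equality in \eqref{chain} and Step 2 give $\mu_n(\B_n(t))\to\Phi(K(t))$, which completes (iii). The convergence of the total masses and the lower bound on open sets in Lemma~\ref{lsc} imply (iv).
\end{proof}

\section{Unilateral stability: Proof of Theorem \ref{stab}}\label{sec:stab}

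\subsection{Preparations}
A pair $(B,V)$ is \emph{admissible} if $B$ is an open ball with $2B\Subset\Omega'$, and $V\cap2B$ is contained in $\Omega$ and is the part of $2B$ above a Lipschitz graph. The first lemma puts competitors into a simple form. The second replaces the jump transfer of \cite{FL}. Both are proved in Section~\ref{sec:lem}.

\begin{lemma}\label{simple}
Let $\psi\in GSBD^2(\Omega')$ vanish on $D$, and let $\tau>0$. There are finitely many admissible pairs $(B_i,V_i)$ with disjoint balls, functions $\phi_i\in C_c^\infty(B_i;\R^d)$, a function $\phi_0\in C_c^\infty(\R^d;\R^d)$ vanishing on $\overline D$, and a bounded Borel set $\omega$ of finite perimeter such that
\[
\hn(\partial^*\omega)+\sum_i\hn(\partial V_i\cap B_i\setminus J_\psi)+\Big\|e(\psi)-(1-\chi_\omega)\Big(e(\phi_0)+\sum_i\chi_{V_i}e(\phi_i)\Big)\Big\|_{L^2(\Omega')}\le\tau .
\]
\end{lemma}

\begin{lemma}\label{transfer}
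Let $K$ be carried by $(\B_n)$, let $(B,V)$ be admissible, let $X\subset B$ be compact, and let $\tau>0$. Then there are $E_n\subset\Lat_n\cap\Omega$ with
\[
\limsup_n|(E_n\triangle V)\cap B|_n\le\tau,\qquad\limsup_n\mu_n(\partial_nE_n\setminus\B_n;X)\le\Phi(\partial V\cap B\setminus K)+\tau .
\]
\end{lemma}

We discretize sets of finite perimeter by averaging. Let $V^{z}=\{x\in\Lat_n:x-z\in V\}$, and let $z$ range over a translate of $\eps_n\Pi$ within distance $C\eps_n$ of the origin. The mean of $\mu_n(\partial_nV^z;X)$ is at most
\begin{equation}\label{shift}
\sum_\xi\frac{\kappa_\xi}{\eps_n}\int_{\{\dist(\cdot,X)<C\eps_n\}}|\chi_V(x+\eps_n\xi)-\chi_V(x)|\,dx\le\Phi\big(\partial^*V\cap\{\dist(\cdot,X)<C'\eps_n\}\big).
\end{equation}
Similarly, the mean of $\|\chi_{V^z}-\chi_V\|_{L^1(\Omega')}$ is $O(\eps_n)$.

\subsection{Construction of the competitor}
We apply Lemma~\ref{simple} to $\psi=v-h$ with a small parameter $\tau_1$. By averaging we choose $\omega_n\subset\Lat_n$ with $\chi_{\omega_n}\to\chi_\omega$ in $L^1(\Omega')$ and $\mu_n(\partial_n\omega_n)\le C\tau_1$. For each $i$ let $E_n^i$ be given by Lemma~\ref{transfer} with $X=\operatorname{supp}\phi_i$ and a parameter $\tau_2$, which is chosen after the $\phi_i$. We set
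\[
\psi_n=(1-\chi_{\omega_n})\Big(\phi_0+\sum_i\chi_{E_n^i}\phi_i\Big),\qquad y_n'=\id+\sqrt{\eps_n}(g_n+\psi_n).
\]
Then $\psi_n=0$ on $\Lat_n\setminus\Omega$. Let $\B_n'$ consist of $\B_n$, of $\partial_n\omega_n$, and of the bonds in $\partial_nE_n^i$ with an endpoint in $\operatorname{supp}\phi_i$. For $\tau_2$ small,
\[
\limsup_n\mu_n(\B_n'\setminus\B_n)\le C\tau_1+\sum_i\Phi(\partial V_i\cap B_i\setminus K)\le\Phi(J_v\setminus K)+C\tau_1 .
\]
For a bond $b=(x,x+\eps_n\xi)\notin\B_n'$ we have
\[
D_b\psi_n=(1-\chi_{\omega_n}(x))\Big(D_b\phi_0+\sum_i\chi_{E_n^i}(x)D_b\phi_i\Big),
\]
which is uniformly bounded. Hence $s_b=\sqrt{\eps_n}\,D_b(g_n+\psi_n)\cdot\hat\xi+O(\eps_n)$, and $W_{\rm or}$ vanishes on all intact simplices for large $n$. Let $\tilde e=e(h)+(1-\chi_\omega)(e(\phi_0)+\sum_i\chi_{V_i}e(\phi_i))$. By \eqref{W},
\[
\limsup_n\Eel_n(y_n',\B_n')\le\int_{\Omega'}\C\tilde e:\tilde e\,dx+C'\tau_2 ,
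\]
where $C'$ depends on $h$ and the $\phi_i$. Since $\|\tilde e-e(v)\|_{L^2}\le\tau_1$, Theorem~\ref{stab} follows by choosing first $\tau_1$ and then $\tau_2$ small. \qed

\subsection{Proof of lemmas}\label{sec:lem}

\begin{proof}[Proof of Lemma \ref{simple}]
\emph{Step 1: Reduction to $GSBV^2$.} Let $\psi_k$ be given by (D) on $\Omega'$. We apply (K) to $\psi_k$ on the components of $D$. This gives $z_k\in H^1(D;\R^d)$ equal to $\psi_k$ outside of sets $\omega_k\subset D$ with vanishing perimeter. As $e(z_k)\to0$ in $L^2$ and $z_k\to0$ in measure, Korn's inequality shows $z_k\to0$ in $H^1(D)$. We extend $z_k$ so that $z_k\to0$ in $H^1(\R^d)$.

The functions $(\psi_k-z_k)(1-\chi_{\omega_k})$ vanish on $D$. Their strains converge to $e(\psi)$, and the measure of their jump sets outside of $J_\psi$ tends to zero. We may therefore assume that $\psi\in GSBV^2(\Omega';\R^d)$, so that $\nabla\psi\in L^2$. This class is preserved by bi-Lipschitz changes of variables. From now on $C$ may depend on $\psi$.

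\emph{Step 2: Removing the jump.} For $\hn$-a.e.\ $x\in J_\psi$ we choose a set $V_x$ as follows. If $x\in\partial\Omega$, let $V_x=\Omega$. Otherwise $V_x$ is one side of a $C^1$ hypersurface through $x$. This can be done so that $(B_r(x),V_x)$ is admissible for small $r$, with Lipschitz constant bounded in terms of $\Omega$, so that $\partial V_x$ has density one at $x$, and so that $\hn((J_\psi\triangle\partial V_x)\cap B_r(x))=o(r^{d-1})$. By the Besicovitch covering theorem we find finitely many such pairs $(B_i,V_i)$, with disjoint balls of radii $r_i$, for which
\begin{gather*}
\hn\Big(J_\psi\setminus\bigcup_iB_i\Big)\le\tau,\qquad\sum_ir_i^{d-1}\le C,\\
\hn\big((J_\psi\triangle\partial V_i)\cap CB_i\big)+\hn\big(\partial V_i\cap B_i\setminus(1-\tau)B_i\big)\le C\tau r_i^{d-1}.
\end{gather*}
We flatten $\partial V_i$ by a shear and apply (K) in the two half cubes. After extension, this gives $v_i^\pm\in H^1(B_i;\R^d)$ such that $\psi=v_i^+$ on $B_i\cap V_i$ and $\psi=v_i^-$ on $B_i\setminus V_i$, outside of a subset of each side with perimeter at most $C\tau r_i^{d-1}$.

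Let $\phi_i=\beta_i(v_i^+-v_i^-)$, where $\beta_i\in C_c^\infty(B_i)$ equals one on $(1-\tau)B_i$. Set $w=\psi-\sum_i\chi_{V_i}\phi_i$. In $(1-\tau)B_i$, the function $w$ equals $v_i^-$ outside of the two exceptional sets. Hence it jumps on $\partial V_i\cap(1-\tau)B_i$ only within their reduced boundaries. It follows that $\hn(J_w)\le C\tau$. Moreover $w=0$ on $D$. By (K) on $\Omega'$, we have $w=\phi$ outside of a set $\omega$ of perimeter at most $C\tau$, with $\phi\in H^1(\R^d;\R^d)$.

\emph{Step 3: Boundary values and smoothing.} The function $\phi$ vanishes on $D\setminus\omega$. Let $\tilde\phi$ be the extension of $\phi|_D$ obtained by a partition of unity and finitely many bi-Lipschitz reflections. It vanishes outside of the union of $\omega\cap D$ and its reflected pieces. By the trace inequality in $BV$, this union has perimeter at most $C\tau$, and we add it to $\omega$. Then $\phi_0=\phi-\tilde\phi$ vanishes on $D$, and
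\[
\psi=\phi_0+\sum_i\chi_{V_i}\phi_i\quad\text{on }\Omega'\setminus\omega .
\]
As $|\omega|\le C\tau$, the norm $\|e(\psi)\|_{L^2(\omega\cap\Omega')}$ tends to zero with $\tau$. Finally, we approximate $\phi_i\in H_0^1(B_i)$ by functions in $C_c^\infty(B_i)$. Since $D$ is Lipschitz, we can also approximate $\phi_0$ in $H^1$ by smooth functions vanishing near $\overline D$. The lemma follows after relabeling $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
Let $\delta>0$. Almost every point of $\partial V\cap K\cap B$ is a cut point whose normal is the inner normal of $V$. On $\partial\Omega$ this uses $V\cap2B\subset\Omega$. By the Besicovitch covering theorem there are finitely many disjoint closed balls $B_j\subset B$, with centers $x_j$ and radii $r_j$, such that
\[
\hn\Big(\partial V\cap K\cap B\setminus\bigcup_jB_j\Big)\le\delta,\qquad\sum_jr_j^{d-1}\le C,\qquad\hn\big(\partial V\cap B_j\setminus(1-2\delta)B_j\big)\le C\delta r_j^{d-1}.
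\]
We can also require that there are sets $E_n^j\subset\Lat_n\cap\Omega$ which, for large $n$, satisfy
\[
|(E_n^j\triangle V)\cap B_j|_n\le\delta^2r_j^d,\qquad\mu_n(\partial_nE_n^j\setminus\B_n;B_{r_j}(x_j))\le\delta r_j^{d-1}.
\]
Let $X'$ be the compact set obtained from $X$ by removing the interiors of the balls $(1-\delta)B_j$. In \eqref{shift} we use shifts of length $O(\eps_n)$ which point into $V$. This gives sets $V_n\subset V\cap2B\cap\Lat_n$ with $|(V_n\triangle V)\cap B|_n\to0$ and
\[
\limsup_n\mu_n(\partial_nV_n;X')\le\Phi(\partial V\cap X')\le\Phi(\partial V\cap B\setminus K)+C\delta .
\]
Let $N=\max_{\xi\in\V}|\xi|$. By averaging there is a radius $\rho_j\in((1-\delta)r_j,r_j-N\eps_n)$ such that at most $C\delta r_j^{d-1}\eps_n^{1-d}$ atoms of $E_n^j\triangle V_n$ lie within distance $N\eps_n$ of $\partial B_{\rho_j}(x_j)$. Let $E_n$ agree with $E_n^j$ in $B_{\rho_j}(x_j)$ and with $V_n$ elsewhere.

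Consider a bond of $\partial_nE_n$ with an endpoint in $X$. It touches one of the atoms just counted, or it belongs to some $\partial_nE_n^j$ and has an endpoint in $B_{\rho_j}(x_j)$, or it belongs to $\partial_nV_n$ and has an endpoint in $X'$. Therefore
\[
\limsup_n\mu_n(\partial_nE_n\setminus\B_n;X)\le\Phi(\partial V\cap B\setminus K)+C\delta,\qquad\limsup_n|(E_n\triangle V)\cap B|_n\le C\delta^2 .
\]
Choosing $\delta$ small concludes the proof.
\end{proof}

\end{document}
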